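\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\z}{\bm{z}}
\newcommand{\Ls}{{\rm Ls}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}
\allowdisplaybreaks

\title{The one-loop $\gamma^*\to q\bar q g$ wave function and higher photon Fock states in a saturation framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the photon wave functions that enter shockwave calculations through the on-shell amplitudes of $e^+e^-$ annihilation. For massless quarks, both photon polarizations, finite $N_c$ and arbitrary momentum fractions, we obtain: 1) the tree-level coordinate-space wave function for any number of partons, 2) its one-loop correction in terms of the one-loop timelike amplitude, and 3) the explicit one-loop $\gamma^*\to q\bar q g$ wave function. For two partons the formula reproduces the known NLO result, including its constants. This completes the photon side of transversely polarized light vector meson production at the NLO and twist 3. It also gives the wave functions for the real-virtual and double-real parts of the NNLO photon impact factor.
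\end{abstract}

\section{Introduction}

When the center-of-mass energy is much larger than the photon virtuality $Q$, deep inelastic scattering probes a dense gluonic system, the color glass condensate. Identifying this regime at the Electron-Ion Collider calls for calculations beyond the leading order (LO) and beyond the leading twist. The status of diffractive processes was summarized in ref.~\cite{source}. Dijets~\cite{dijet}, semi-inclusive hadrons~\cite{hadrons} and longitudinally polarized light vector mesons~\cite{rhoL,MP} are known at the next-to-leading order (NLO). Deeply virtual meson production (DVMP) with a transversely polarized meson starts at twist 3. It was computed at the LO in refs.~\cite{tw3} and recently compared with data~\cite{pheno}. Ref.~\cite{source} identifies the obstacle to a complete NLO treatment as the one-loop correction to $\gamma^*\to q\bar qg$.

The process-independent part of these calculations is the light-cone wave function of the photon. Its $q\bar q$ component is known at one loop and its $q\bar qg$ component at tree level~\cite{Beuf,HLP}. To our knowledge, no loop correction to a higher component has been published. Here we compute the $q\bar qg$ component at one loop, eq.~\eqref{main3}, as a special case of a formula valid for any number of partons, eq.~\eqref{master}. We do not assemble the NLO meson amplitude; section~\ref{sec:DVMP} says what this still requires.

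Our method builds on the spacelike-timelike correspondence of Hofman and Maldacena and of Hatta~\cite{HM}. It has been used for evolution kernels, also in dimensional regularization~\cite{CH}. Motyka and Sta\'sto noticed a duality of this type for tree-level cascades of gluons of equal helicity~\cite{MS}. The closest work is by Mueller~\cite{Mueller}, from whom we take the inversion of light-cone time. He matched decay and wave function graphs at fixed vertex times, for gluons much softer than the parent $q\bar q$ pair. He expected this restriction to be essential, and found that coupling renormalization breaks the correspondence. We remove the restriction by including the photon vertex, and we compute the breaking completely at one loop.

\head{Shockwave set-up}
We use light-cone vectors $n_1,n_2$ with $k\cdot q=k^+q^-+k^-q^+-\bm k\cdot\bm q$, and the gauge $n_2\cdot A=0$. The target is a shockwave at light-cone time $t=0$. A parton crossing it at the transverse position $\z$ is multiplied by a Wilson line $W_{\z}$~\cite{Balitsky}. The photon has $q^+=1$ and $\bm q=0$. Its wave function $\psi_n$, for $n$ massless partons with momentum fractions $x_i$ and distinct positions $\z_i$, is defined by
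\begin{equation}
4\pi\delta\Big(1-\sum_i x_i\Big)\psi_n=-ie_q\int_{-\infty}^0\! dt\,e^{iQ^2t/2}\!\int\! dy^-d^d\bm y\,e^{-iy^-}
\langle\{x_i,\z_i\}|\,\Omega(0,t)\,\varepsilon\cdot J(t,y^-,\bm y)|0\rangle .
\label{def}
\end{equation}
Here $J^\mu$ is the quark current and $\Omega$ the evolution operator, both in the interaction picture. States are normalized as $\langle x,\z|x',\z'\rangle=4\pi x\,\delta(x-x')\delta^d(\z-\z')$. For a longitudinal photon, current conservation allows us to take $\varepsilon=Qn_2$, and we set $\nu=0$. For a transverse photon $\varepsilon=\varepsilon_\perp$ and $\nu=1$.

The regulators are the customary ones. The transverse dimension is $d=2-2\eps$ (ref.~\cite{source} has the opposite sign of $\eps$). Every gluon line, instantaneous or not, has $|k^+|>\alpha$, and terms that vanish for $\alpha\to0$ are dropped. External positions and helicities are kept in two transverse dimensions ('t~Hooft--Veltman scheme). We expand $\psi_n=\psi_n^{(0)}+a\psi_n^{(1)}$ in the $\overline{\rm MS}$ coupling $a=\alpha_s(\mu)/4\pi$, with $g^2=16\pi^2a\,(\mu^2e^{\gamma_E}/4\pi)^\eps$. Positions are measured from $\bm b=\sum_ix_i\z_i$, and
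\begin{equation}
\z_{ij}=\z_i-\z_j,\quad Z^2=\sum_{i<j}x_ix_j\z_{ij}^2,\quad \bar x=1-x,\quad c_0=2e^{-\gamma_E},\quad \beta_0=\tfrac{11}3N_c-\tfrac23n_f .
\end{equation}

\section{Higher Fock states at the LO}
\label{sec:LO}

\head{Inversion of the light-cone time}
To each parton we associate a massless dual momentum,
\begin{equation}
(p_i^+,p_i^-,\bm p_i)=x_i\,(1,\tfrac12\z_i^2,\z_i),\qquad s_{ij}=2p_i\cdot p_j=x_ix_j\z_{ij}^2 .
\label{dual}
\end{equation}
Their sum is the timelike vector $P=(1,Z^2/2,\bm0)$, with $P^2=Z^2$.

We need only the following properties of the light-cone Hamiltonian~\cite{KS}. Its vertices conserve $k^+$ and are local in the transverse plane. Cubic vertices are linear in a difference of velocities $\bm k_a/x_a-\bm k_b/x_b$. Quartic vertices, which include the instantaneous exchanges, contain no transverse momentum. The $q\bar q$ vertex of $\varepsilon\cdot J$ has degree $\nu$ in the velocity difference. For $\nu=1$ the current also has a $q\bar qg$ vertex without transverse momenta.

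Write every propagator as a sum over position states at $t=0$. A line leaving a vertex at $(t,\bm y)$ then carries the mode function
\begin{equation}
\int\!\frac{d^d\bm k}{(2\pi)^d}\,e^{i\bm k\cdot(\z-\bm y)+i\bm k^2t/2x}
=\Big(\frac{x}{2\pi i}\Big)^{d/2}\;\sigma^{d/2}e^{ix\sigma\bm y^2/2}\;e^{i\sigma\bm p^2/2x-i\bm p\cdot\bm y'} ,
\label{mode}
\end{equation}
where $\sigma=-1/t$, $\bm y'=\sigma\bm y$ and $\bm p=x\z$. A line entering the vertex carries the complex conjugate. The last factor is a plane wave of momentum $\bm p$ at time $\sigma$; this is the conformal symmetry of the free Schr\"odinger equation~\cite{Hagen}. The map $t\to\sigma$ preserves time ordering, and the other factors combine as follows.
\begin{itemize}
\item \textbf{Internal lines}: the constants turn $\int d^d\z$ into $\int d^d\bm p/(2\pi)^d$.
\item \textbf{QCD vertices}: the phases $e^{\pm ix\sigma\bm y^2/2}$ cancel by $k^+$ conservation. A velocity acts on \eqref{mode} as $\sigma(\z-\bm y)$, so a difference of velocities becomes $\sigma(\bm p_a/x_a-\bm p_b/x_b)$. Since $dt\,d^d\bm y=\sigma^{-2-d}d\sigma\,d^d\bm y'$, a vertex with $m$ legs and $l$ velocities keeps its form and gains the factor $\sigma^{md/2+l-2-d}$. This is $\sigma^{-\eps}$ for cubic vertices and $\sigma^{-2\eps}$ for quartic ones, which amounts to $g\to g\sigma^{-\eps}$.
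\item \textbf{Photon vertex}: all lines are outgoing and their total $\bm p$ vanishes, so the $\bm y$ integral gives $(2\pi i/\sigma)^{d/2}$. The power of $\sigma$ is $(m-1)d/2+l-2$. This gives $\sigma^{\nu-1-\eps}$ for the $q\bar q$ vertex. The $q\bar qg$ vertex has one more factor $\sigma^{-\eps}$, which again accompanies $g$.
\end{itemize}
Let $\Omega_\xi$ be the evolution operator with the time-dependent coupling $g\sigma^{-\xi}$, and define
\begin{equation}
F_n(\eps,\xi;\sigma)=e^{-i\sigma Z^2/2}\,\langle\{p_i\}|\,\Omega_\xi(\infty,\sigma)\,\varepsilon\cdot J(\sigma,0,\bm 0)|0\rangle .
\end{equation}
The cut-off $\alpha$ is untouched by the map. We have therefore shown, graph by graph and at any order, that
\begin{equation}
\psi_n=-\frac{ie_q}{2}(2\pi i)^{d/2}\prod_{j=1}^n\Big(\frac{x_j}{2\pi i}\Big)^{d/2}\int_0^\infty d\sigma\,\sigma^{\nu-1-\eps}\,e^{i(\sigma Z^2-Q^2/\sigma)/2}\,F_n(\eps,\eps;\sigma).
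\label{exact}
\end{equation}
The time integrals are defined by the usual Wick rotation of $t$, that is $\sigma=i\tau$ with $\tau>0$ at every vertex.

\head{Tree-level wave functions}
For $\xi=0$, $F_n$ does not depend on $\sigma$. It is the on-shell decay amplitude $\varepsilon_\mu F_n^\mu$, with $F_n^\mu=\langle\{p_i\},{\rm out}|J^\mu(0)|0\rangle$. At tree level we may set $\eps=0$ in \eqref{exact}, which gives
\begin{equation}
\boxed{\;\psi_n^{(0)}\big|_{d=2}=\mathcal N_n\,\mathcal K_\nu(Z)\,F_n^{(0)}\;}\qquad
\mathcal N_n=2\pi e_q\prod_{j=1}^n\frac{x_j}{2\pi i},
\label{tree}
\end{equation}
\begin{equation}
\mathcal K_\nu(Z)=\frac{i^\nu}2\int_0^\infty d\tau\,\tau^{\nu-1}e^{-(\tau Z^2+Q^2/\tau)/2}=\Big(\frac{iQ}{Z}\Big)^{\nu}K_\nu(QZ).
\label{bessel}
\end{equation}
The amplitudes $F_n^{(0)}$ are known for all $n$ by recursion, and explicitly for all four- and five-parton channels~\cite{BG}.

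For helicity amplitudes we use $w_i=z_i^1+iz_i^2$, $\langle ij\rangle=\sqrt{x_ix_j}\,w_{ij}$ and $[ij]=-\langle ij\rangle^*$. We collect the three photon polarizations in the polynomial
\begin{equation}
\mathcal F(u)=u^2\,\frac{F^1-iF^2}{Z^2}+2u\,F^+-(F^1+iF^2).
\label{gen}
\end{equation}
One reads off $F=QF^+$ for a longitudinal photon and $F=-\bm\varepsilon\cdot\bm F$ for a transverse one. Up to normalization, $\mathcal F(u)$ is the $e^+e^-$ amplitude with lepton spinors $\langle i\bar e\rangle=\sqrt{x_i}(w_i-u)$ and $[ie]\langle\bar ee\rangle=\sqrt{x_i}(Z^2+uw_i^*)$.

Take a quark $1^+$, an antiquark $2^-$ and gluons $3^+,\dots,n^+$. The formula of Berends and Giele~\cite{BG} becomes, up to the phase convention for the gluon states,
\begin{equation}
\mathcal F_n^{(0)}(u)=\frac{2(\sqrt2g)^{n-2}}{x_3\cdots x_n}\sqrt{\frac{x_2}{x_1}}\;\sum_{{\rm perm}(3\dots n)}t^{a_3}\cdots t^{a_n}\frac{(u-w_2)^2}{w_{13}w_{34}\cdots w_{n2}} .
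\label{MHV}
\end{equation}
For $n=3$ one has $-w_2/(w_{13}w_{32})=\bar x_2/w_{13}+x_1/w_{32}$. With this identity, the longitudinal $\psi^{(0)}_{n}/\prod_j\sqrt{x_j}$ for $n=2,3$ agree with eqs.~(14) and (17) of ref.~\cite{MP}, up to phase conventions.

\section{Higher Fock states at the NLO}
\label{sec:NLO}

At one loop eq.~\eqref{exact} requires $F_n^{(1)}(\eps,\xi)$ at $\xi=\eps$ and with the cut-off. The literature provides it at $\xi=0$ and without the cut-off. To relate the two, we find the poles of $F_n^{(1)}$ in the two variables $(\eps,\xi)$, and then the effect of the cut-off at $\xi=0$. We rely on three standard tools: power counting, the expansion by regions~\cite{BS}, and the equality of on-shell amplitudes in light-cone and covariant perturbation theory in dimensional regularization. The argument $\sigma$ is left implicit, and $F_n^{(0)}(\xi)$ is the tree amplitude with coupling $g\sigma^{-\xi}$.

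We write $C_{ij}=-\mathbf T_i\cdot\mathbf T_j$ for the color operators. Color conservation gives $\sum_{j\ne i}C_{ij}=C_i$, with $C_q=C_F$ and $C_g=N_c$. We also need
\begin{equation}
B_q=\tfrac32C_F,\qquad B_g=\tfrac12\beta_0,\qquad \kappa_q=\tfrac72C_F,\qquad\kappa_g=\tfrac{67}{18}N_c-\tfrac59n_f .
\end{equation}

\head{Collinear sector}
In the original variables, $F_n(\eps,\xi)$ corresponds to the coupling $g|t|^{\xi-\eps}$. After the Wick rotation all propagators are heat kernels. At fixed $\alpha$, divergences arise only when a subgraph shrinks to a point. There are two cases.
\begin{itemize}
\item \textbf{The point has $t\neq0$}. The coupling is smooth there, so the shrinking loop gives an ordinary ultraviolet (UV) simple pole at $\eps=0$.
\item \textbf{The point has $t=0$}, that is $\sigma=\infty$. A connected subgraph that reaches two different $\z_i$ is exponentially suppressed, so it must end on a single parton. At one loop it is either a $2\to1$ vertex or the self-energy of that parton. The vertex has the integrable weight $|t|^{\xi-\eps}$. The self-energy diverges, and this is the collinear divergence of the dual amplitude.
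\end{itemize}
The self-energy can be computed exactly. Parton $i$ splits into a pair with fractions $\zeta,\bar\zeta$, relative momentum $\bm k$ and energy $\omega=\bm k^2/(2x_i\zeta\bar\zeta)$, with the probability
\begin{equation}
d\mathcal P=2a\,\frac{(\mu^2e^{\gamma_E})^\eps}{\Gamma(1-\eps)}\,P_i(\zeta)\,d\zeta\,\frac{d\bm k^2}{(\bm k^2)^{1+\eps}},
\end{equation}
\begin{equation}
P_q=C_F\Big[\frac{1+\bar\zeta^2}{\zeta}-\eps\zeta\Big],\qquad
P_g=N_c\Big[\frac{\bar\zeta}{\zeta}+\frac{\zeta}{\bar\zeta}+\zeta\bar\zeta\Big]+\frac{n_f}2\Big[1-\frac{2\zeta\bar\zeta}{1-\eps}\Big].
\end{equation}
At fixed $\omega$, the $\zeta$ integral with gluon fractions above $\alpha/x_i$ is
\begin{equation}
\gamma_i(\eps)=\int d\zeta\,\frac{P_i(\zeta)}{(\zeta\bar\zeta)^{\eps}}
=2C_i\ln\frac{x_i}\alpha-B_i+\eps\Big[C_i\Big(\ln^2\frac{x_i}{\alpha}+\frac{\pi^2}3\Big)-\kappa_i\Big]+O(\eps^2).
\label{gamma}
\end{equation}
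A pair that lives from $\sigma_2$ to $\sigma_1$ contributes $-(\sigma_1\sigma_2)^{-\xi}\int d\mathcal P\,\omega^2e^{-i\omega(\sigma_1-\sigma_2)}$. If the parton was created at $\sigma_v$, the tree integrand is thus multiplied by $a\Sigma_i$, where
\begin{align}
\Sigma_i&=2(1-\eps)\,\gamma_i\Big(\frac{i\mu^2}{c_0x_i}\Big)^{\eps}\int_{\sigma_v}^\infty\! d\sigma_2\int_{\sigma_2}^\infty\! d\sigma_1\,\frac{(\sigma_1-\sigma_2)^{\eps-2}}{(\sigma_1\sigma_2)^{\xi}}\nonumber\\
&=-2\gamma_i\Big(\frac{i\mu^2}{c_0x_i}\Big)^{\eps}\,\frac{\Gamma(\eps)\Gamma(1+\xi-\eps)}{\Gamma(\xi)}\,\frac{\sigma_v^{\eps-2\xi}}{2\xi-\eps}.
\label{self}
\end{align}
This vanishes at $\xi=0$, as a scaleless integral should. On the pole $2\xi=\eps$ the dependence on $\sigma_v$ drops out, so the residue multiplies the complete tree amplitude. Using $\Gamma(\eps)\Gamma(1-\eps/2)/\Gamma(\eps/2)=\frac12+O(\eps^2)$, the sum of the residues is
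\begin{equation}
r(\eps)=-\sum_i\gamma_i(\eps)\Big(\frac{i\mu^2}{c_0x_i}\Big)^\eps\,[1+O(\eps^2)].
\label{r}
\end{equation}
The only other singularity near $\eps=\xi=0$ is the simple UV pole. Hence
\begin{equation}
F_n^{(1)}(\eps,\xi)=\frac{r(\eps)}{2\xi-\eps}\,F_n^{(0)}(\xi)+\frac{h_n(\eps,\xi)}{\eps},
\label{poles}
\end{equation}
where $h_n$ is analytic in both variables at the origin.

\head{Rapidity cut-off}
Now set $\xi=0$. Without the cut-off, the renormalized one-loop amplitude has the universal form~\cite{GG,Catani}
\begin{equation}
\bar F_n^{(1)}=\Big\{-\sum_{i<j}2C_{ij}\Big(\frac1{\eps^2}-\frac{\pi^2}{12}\Big)\Big(\frac{\mu^2}{-s_{ij}}\Big)^{\eps}-\sum_iB_i\Big(\frac1\eps+\ell\Big)+\frac{n-2}2\beta_0\ell\Big\}F_n^{(0)}+H_n+O(\eps).
\label{Hdef}
\end{equation}
Here $\ell=\ln[\mu^2/(-Z^2)]$, and negative arguments carry $-i0$. This equation defines the finite, $\mu$-independent remainder $H_n$.

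We use Feynman graphs in light-cone gauge, where one propagator combines the propagating and instantaneous gluon. The cut-off removes the slab $|k^+|<\alpha$ for each gluon in the loop. After the loop integration, $k^+$ is a linear combination of the Feynman parameters of the other lines. It is small either through a cancellation or because those parameters are small. In the second case they are all $O(k^+)$, or else those of the lines that are off shell at $k=0$ are $O((k^+)^2)$. This gives three regions.
\begin{itemize}
\item \textbf{Regular}: $k^-,|\bm k|\sim1$. The integrand is a Laurent series in $k^+$, the same for both signs. Its only singular term is the $1/k^+$ of the gauge propagator, which integrates to zero over the slab. The rest is $O(\alpha)$.
\item \textbf{Collinear to $n_2$}: $k^-\sim1$, $\bm k^2\sim k^+$. Only the component $2k^-/k^+$ of the propagator numerator contributes at leading power, and $k^+$ and $\bm k$ are neglected in the rest of the graph. The gluon then acts as a field $A^-$ that depends on time alone. Such a field couples to the total color charge, which is zero, so the sum of graphs vanishes.
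\item \textbf{Soft}: $k^-,|\bm k|\sim k^+$. The gluon couples eikonally to the external partons. The gauge terms of the propagator and the self-energies involve a single parton and are scaleless.
\end{itemize}
The slab therefore contributes $S\,F_n^{(0)}$, with
\begin{equation}
aS=-ig^2\sum_{i<j}C_{ij}\int_{|k^+|<\alpha}\frac{d^{d+2}k}{(2\pi)^{d+2}}\,\frac{p_i\cdot p_j}{(k^2+i0)(p_i\cdot k+i0)(p_j\cdot k-i0)} .
\end{equation}
The two signs of $k^+$ contribute equally. For $k^+>0$ we take the pole at $p_j\cdot k=0$ and put $\bm k=k^+(\z_j+\bm v)$, which gives
\begin{equation}
aS=-\frac{g^2}{\pi}\sum_{i<j}C_{ij}\int_0^\alpha\frac{dk^+}{(k^+)^{1+2\eps}}\int\frac{d^d\bm v}{(2\pi)^d}\,\frac{\z_{ij}^2}{\bm v^2(\z_{ij}^2-2\bm v\cdot\z_{ij}+i0)} .
\end{equation}
The $\bm v$ integral equals
\begin{equation*}
\frac{\Gamma(1+\eps)}{(4\pi)^{1-\eps}(\z_{ij}^2)^{\eps}}\int_0^\infty\frac{d\lambda}{[\lambda(1-\lambda)+i0]^{1+\eps}}
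=-\frac{\Gamma(1-\eps)\Gamma(1+2\eps)}{\eps\,(4\pi)^{1-\eps}(-\z_{ij}^2)^{\eps}} ,
\end{equation*}
so that
\begin{equation}
S=-\sum_{i<j}2C_{ij}\Big(\frac1{\eps^2}+\frac{5\pi^2}{12}\Big)\Big(\frac{\mu^2}{-\alpha^2\z_{ij}^2}\Big)^\eps+O(\eps).
\end{equation}
Subtracting $SF_n^{(0)}$ from \eqref{Hdef}, we obtain the amplitude with the cut-off:
\begin{align}
F_n^{(1)}(\eps,0)&=\Big[X+\frac{n-2}{2}\beta_0\ell\Big]F_n^{(0)}(0)+H_n+O(\eps),\label{cut}\\
X&=\sum_{i<j}C_{ij}\Big[2\ln\frac{x_ix_j}{\alpha^2}\Big(\frac1\eps+\ln\frac{\mu^2}{-\z_{ij}^2}\Big)+4\ln^2\alpha-\ln^2(x_ix_j)+\pi^2\Big]-\sum_iB_i\Big(\frac1\eps+\ell\Big).\nonumber
\end{align}
By color conservation the pole of $X$ is $\sum_i\gamma_i(0)/\eps=-r(0)/\eps$. Comparing with \eqref{poles}, we conclude that
\begin{equation}
h_n(0,0)=0\qquad\text{for every }n.
\label{h0}
\end{equation}

\head{UV sector}
We also need the $\xi$ dependence of the UV residue $h_n(0,\xi)$. Count a transverse momentum as one power and a time derivative as two. The pole of a loop with $m$ legs is local in time and has degree $4-m$, or $2+\nu-m$ if the loop contains the current. Its coefficients may depend on the momentum fractions and on $\alpha$.

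Only a self-energy has a degree large enough to involve a derivative of the coupling. On a line joining vertices at $\sigma_a<\sigma_b$, expanding to first order in $\sigma_1-\sigma_2$ gives
\begin{equation}
\int_{\sigma_a<\sigma_2<\sigma_1<\sigma_b}d\sigma_1d\sigma_2\,\frac{(\sigma_1-\sigma_2)^{\eps-2}}{(\sigma_1\sigma_2)^{\xi}}=-\frac{\sigma_a^{-2\xi}+\sigma_b^{-2\xi}}{2\eps}+O(\eps^0).
\end{equation}
On an external line only the $\sigma_a$ term is present, as \eqref{self} shows. Self-energy poles can thus be assigned to the adjacent vertices.

It follows that $h_n(0,\xi)$ is a sum of tree graphs in which one vertex $V_v$, of order $g^{n_v}$, is replaced by
\begin{equation*}
c_v\,\sigma_v^{-2\xi}-\tfrac12n_v\beta_0V_v .
\end{equation*}
The second term is the $\overline{\rm MS}$ counterterm. The vertex $c_v$ has the same legs, the same degree in the momenta and the same factor $\sigma_v^{-n_v\xi}$ as $V_v$. It has no other dependence on $\xi$.

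Eq.~\eqref{h0} now fixes $\Delta_v=c_v-\frac12n_v\beta_0V_v$. The case $n=2$ gives $\Delta_v=0$ for the $q\bar q$ vertex of the current. Next let two external partons approach each other. The singular part of $h_n(0,0)$ is an energy denominator times $\Delta_vF^{(0)}_{n-1}+V_v\,h_{n-1}(0,0)$, so $\Delta_v=0$ for every $1\to2$ vertex. The same argument with three partons gives $\Delta_v=0$ for every $1\to3$ vertex. Finally, $n=3$ gives $\Delta_v=0$ for the $q\bar qg$ vertex of the current. No other vertices occur in tree graphs.

Therefore $h_n(0,\xi)$ is the tree amplitude with $\frac12\beta_0\sum_vn_v(\sigma_v^{-2\xi}-1)$ inserted. Since $\partial_\xi$ acting on the tree amplitude inserts $-\sum_vn_v\ln\sigma_v$,
\begin{equation}
\partial_\xi h_n(0,0)=\beta_0\,\partial_\xi F_n^{(0)}(0).
\label{dh}
\end{equation}

\head{One-loop wave functions}
Analyticity gives $h_n(\eps,\eps)-h_n(\eps,0)=\eps\,\partial_\xi h_n(0,0)+O(\eps^2)$. Evaluating \eqref{poles} at $\xi=\eps$ and at $\xi=0$, we find
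\begin{equation}
F_n^{(1)}(\eps,\eps)=F_n^{(1)}(\eps,0)+\frac{r(\eps)}\eps\big[F_n^{(0)}(\eps)+F_n^{(0)}(0)\big]+\beta_0\,\partial_\xi F_n^{(0)}(0)+O(\eps).
\end{equation}
We insert \eqref{cut}. The operator $X+r/\eps$ is finite, so it may act on $F_n^{(0)}(\eps)$ instead of $F_n^{(0)}(0)$. Eq.~\eqref{exact} then yields
\begin{equation}
\boxed{\;\psi_n^{(1)}=\mathbf R_n\,\psi_n^{(0)}+\mathcal N_n\big[\mathcal K_\nu(Z)\,H_n+\beta_0D_n\big]+O(\eps)\;}
\label{master}
\end{equation}
where $\psi_n^{(0)}$ is the $d$-dimensional tree wave function and $\mathbf R_n=X+2r/\eps$. Using \eqref{gamma}, \eqref{r} and $\sum_iC_if_i=\sum_{i<j}C_{ij}(f_i+f_j)$, we get
\begin{align}
\mathbf R_n={}&\sum_{i<j}C_{ij}\Big[2\ln\frac{\alpha^2}{x_ix_j}\Big(\frac1\eps+\ln\frac{\mu^2\z_{ij}^2}{c_0^2}\Big)+\ln^2\frac{x_i}{x_j}-\frac{\pi^2}3\Big]\nonumber\\
&+\sum_i\Big[B_i\Big(\frac1\eps+\ln\frac{\mu^2Z^2}{c_0^2x_i^2}\Big)+2\kappa_i\Big].
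\label{R}
\end{align}
The running coupling term is
\begin{equation}
D_n=\frac{i^\nu}{2}\int_0^\infty d\tau\,\tau^{\nu-1}e^{-(\tau Z^2+Q^2/\tau)/2}\Big[\frac{n-2}2\,\ell+\partial_\xi\Big]F_n^{(0)}(\xi;i\tau)\Big|_{\xi=0}.
\label{D}
\end{equation}
It is the sum of tree graphs with $\sum_vn_v\ln[\mu/(Z\tau_v)]$ inserted. The $i\pi$ terms of the timelike logarithms have canceled in both $\mathbf R_n$ and $D_n$.

For a state absent at tree level, such as $ggg$, only the $H_n$ term remains. With the amplitudes of refs.~\cite{BDK,BDKW}, eq.~\eqref{master} also determines the one-loop $q\bar qgg$ and four-quark wave functions.

The case $n=2$ tests the derivation against an independent calculation. The quark form factor gives $H_2=-8C_FF_2^{(0)}$, while $D_2=0$ and $C_{12}=C_F$. For both polarizations,
\begin{equation}
\frac{a\psi_2^{(1)}}{\psi_2^{(0)}}=\frac{\alpha_sC_F}{2\pi}\Big[\Big(\frac32+\ln\frac{\alpha^2}{x_1x_2}\Big)\Big(\frac1\eps+\ln\frac{\mu^2\z_{12}^2}{c_0^2}\Big)+\frac12\ln^2\frac{x_1}{x_2}-\frac{\pi^2}6+3\Big].
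\end{equation}
This is exactly the result of the diagrammatic calculations~\cite{Beuf,HLP}. It can be compared with eq.~(16) of ref.~\cite{MP}, taking there $D_s=D$ and $\mu^2\to\mu^2e^{\gamma_E}/4\pi$.

\section{One-loop corrections to $\gamma^*\to q\bar qg$}
\label{sec:qqg}

We take the helicities $1_q^+,2_{\bar q}^-,3_g^+$. The other three configurations follow from parity and charge conjugation. The color operators reduce to the numbers $C_{13}=C_{23}=N_c/2$ and $C_{12}=-1/(2N_c)$. A calligraphic $\mathcal F$ or $\mathcal H$ denotes the polynomial \eqref{gen} built from the corresponding $F$ or $H$.

\head{Tree graphs and running coupling}
The tree amplitude is $F_3^{(0)}=F^{[1]}+F^{[2]}+F^{[c]}$. The first two terms describe emission from the quark and from the antiquark. Each is a splitting amplitude times the $q\bar q$ current, with the parent placed at the center of mass of its daughters. The last term is the $q\bar qg$ vertex of the current. With $\mathcal C=2\sqrt2\,g\,t^{a_3}\sqrt{x_2/x_1}/x_3$,
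\begin{equation}
\begin{gathered}
\mathcal F^{[1]}=\frac{\mathcal C}{w_{13}}\Big[\bar x_2(2u-w_2)-\frac{u^2x_2w_2^*}{Z^2}\Big],\qquad
\mathcal F^{[2]}=\frac{\mathcal C\,x_1}{w_{32}}\Big[2u+\frac{x_1w_1}{\bar x_1}+\frac{u^2w_1^*}{Z^2}\Big],\\
\mathcal F^{[c]}=\mathcal C\,\frac{x_1x_3}{\bar x_1}.
\end{gathered}
\label{parts}
\end{equation}
Using $Z^2=x_1w_1^*w_{13}-x_2w_2^*w_{32}$, their sum is $\mathcal F_3^{(0)}=\mathcal C(u-w_2)^2/(w_{13}w_{32})$, in agreement with \eqref{MHV}.

In $F^{[j]}$ the emission time $\tau'>\tau$ has the normalized weight $\omega_je^{-\omega_j(\tau'-\tau)}$, where
\begin{equation}
\omega_j=\frac{x_jx_3\,\z_{j3}^2}{2(x_j+x_3)} .
\end{equation}
Averaging $\tau'^{-\eps}$ with this weight in \eqref{exact} gives the $d$-dimensional tree wave function,
\begin{align}
\psi_3^{(0)}={}&\mathcal N_3\Big(\frac{4\pi^2}{x_1x_2x_3}\Big)^{\eps}\,\frac{i^\nu}2\int_0^\infty d\tau\,\tau^{\nu-1-2\eps}e^{-(\tau Z^2+Q^2/\tau)/2}\nonumber\\
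&\times\Big[F^{[c]}+\sum_{j=1,2}F^{[j]}\,(\omega_j\tau)^\eps e^{\omega_j\tau}\,\Gamma(1-\eps,\omega_j\tau)\Big].
\label{treed}
\end{align}
For $D_3$ we need the average of $\ln\tau'$, which is $\ln\tau+\int_0^\infty d\lambda\,e^{-\omega_j\tau\lambda}/(1+\lambda)$. The $\lambda$ integral shifts $Z^2$ in \eqref{bessel}. The $\ln\tau$ term is a derivative with respect to the index, with $\partial_\nu K_\nu(x)=0$ at $\nu=0$ and $K_0(x)/x$ at $\nu=1$. Hence
\begin{equation}
D_3=\Big[\mathcal K_\nu(Z)\ln\frac\mu Q-\frac{i\nu}{Z^2}K_0(QZ)\Big]F_3^{(0)}-\sum_{j=1,2}F^{[j]}\int_0^\infty\frac{d\lambda}{1+\lambda}\,\mathcal K_\nu\Big(\sqrt{Z^2+2\omega_j\lambda}\Big).
\label{D3}
\end{equation}

\head{Finite remainder and result}
The one-loop $e^+e^-\to q\bar qg$ helicity amplitudes were obtained in ref.~\cite{GG}. We use the form collected in the appendices of ref.~\cite{BDK}. We subtract $C_FF_3^{(0)}$ to pass from the four-dimensional helicity scheme to ours, and add the $\overline{\rm MS}$ counterterm. With the spinors of section~\ref{sec:LO}, the remainder divided by the tree depends only on
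\begin{equation}
y_{ij}=\frac{x_ix_j\z_{ij}^2}{Z^2},\qquad
\chi=\frac{\langle12\rangle\langle3\bar e\rangle}{\langle13\rangle\langle2\bar e\rangle}=\frac{w_{12}(u-w_3)}{w_{13}(u-w_2)},\qquad \rho=y_{12}+\chi\,y_{13}.
\end{equation}
In these variables the known amplitudes read
\begin{align}
\mathcal H_3(u)={}&\Big[-8C_F+N_cf_A-\frac{f_B}{N_c}\Big]\mathcal F_3^{(0)}(u),\label{H3}\\
f_A={}&-\Ls(y_{13},y_{23})+\tfrac32\ln y_{23}-\rho\,L_0(y_{23})-\tfrac12\rho^2L_1(y_{23})+\tfrac12,\nonumber\\
f_B={}&-\Ls(y_{12},y_{13})-\chi^2\,\Ls(y_{12},y_{23})+(1-\chi^2)\,y_{13}L_0(y_{23})-\tfrac12(1-\chi)^2y_{13}^2L_1(y_{23})\nonumber\\
&+\chi(1-\chi)\,y_{13}L_0(y_{12})+\chi(1-\rho)\,y_{13}L_1(y_{12})-\tfrac12y_{23},\nonumber
\end{align}
where
\begin{gather*}
L_0(y)=\frac{\ln y}{1-y},\qquad L_1(y)=\frac{L_0(y)+1}{1-y},\\
\Ls(y,y')={\rm Li}_2(1-y)+{\rm Li}_2(1-y')+\ln y\ln y'-\frac{\pi^2}6 .
\end{gather*}
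The tree factor $(u-w_2)^2$ cancels the poles of $\chi$ and $\chi^2$. Thus $\mathcal H_3$ is quadratic in $u$, and \eqref{gen} gives $H_3$ for each photon polarization. The one-loop wave function is
\begin{equation}
\boxed{\;\psi_{q\bar qg}^{(1)}=\mathbf R_3\,\psi_3^{(0)}+\frac{ie_q\,x_1x_2x_3}{4\pi^2}\Big[\Big(\frac{iQ}{Z}\Big)^{\nu}K_\nu(QZ)\,H_3+\beta_0D_3\Big]+O(\eps)\;}
\label{main3}
\end{equation}
with $\mathbf R_3$, $\psi_3^{(0)}$, $D_3$ and $H_3$ given in eqs.~\eqref{R}, \eqref{treed}, \eqref{D3} and \eqref{H3}.

\head{Soft gluon limit}
Rapidity factorization provides a test of \eqref{main3}. For $\alpha\ll x_3\ll x_1,x_2$, the gluon sees the quark and the antiquark as two Wilson lines. Apart from the correction to $\psi_2$, the one-loop factor must then be independent of $x_1$, $x_2$ and $Q$. By boost invariance it can depend on $x_3$ only through $x_3/\alpha$. None of the three terms of \eqref{main3} has this property separately.

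In this limit $y_{13}\to x_3\z_{13}^2/(x_2\z_{12}^2)$ and $y_{23}\to x_3\z_{23}^2/(x_1\z_{12}^2)$, so that $f_B\to0$ and $f_A\to-\ln y_{13}\ln y_{23}-\pi^2/6$. The average of $\ln\tau'$ tends to $-\ln(x_3\z_{j3}^2/c_0)$. Adding the three terms, the tree-level emission from parton $j$ is multiplied by $a$ times
\begin{align}
\frac{\psi_2^{(1)}}{\psi_2^{(0)}}&-2N_c\ln\frac{x_3}{\alpha}\Big(\frac1\eps+\ln\frac{\mu^2\z_{13}^2\z_{23}^2}{c_0^2\,\z_{12}^2}\Big)+\beta_0\Big(\frac1{2\eps}+\ln\frac{\mu^2\z_{j3}^2}{c_0^2}\Big)\nonumber\\
&-N_c\ln\frac{\z_{13}^2}{\z_{12}^2}\ln\frac{\z_{23}^2}{\z_{12}^2}+\Big(\frac{67}9-\frac{\pi^2}3\Big)N_c-\frac{10}9n_f .
\end{align}
All the forbidden single and double logarithms cancel. The structures in the second line are familiar from the NLO dipole kernel~\cite{BC}.

\section{Higher-twist DVMP beyond the LO}
\label{sec:DVMP}

Let $\Phi_n$ be the Fock components of the meson, normalized like $\psi_n$. Restoring the impact parameter $\bm b$, the eikonal amplitude on a target $T$ is
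\begin{equation}
\mathcal A=4\pi\delta(1-p_M^+)\sum_n\int\prod_{i=1}^n\frac{dx_i\,d^d\z_i}{4\pi x_i}\,4\pi\delta\Big(1-\sum_ix_i\Big)\,e^{-i\bm p_M\cdot\bm b}\;
\Phi_n^\dagger\,\langle T'|\prod_iW_{\z_i}-1|T\rangle\,\psi_n ,
\end{equation}
with symmetry factors for identical partons understood. Refs.~\cite{tw3} treat the terms $n=2,3$ at the LO. Eq.~\eqref{tree} gives the LO photon factor for every $n$, with the full dependence on the parton positions. It therefore covers the Fock states of every twist.

At the NLO and twist 3, the $q\bar qg$ channel requires two further photon wave functions, $\psi_3^{(1)}$ and $\psi_4^{(0)}$. They are given by eqs.~\eqref{main3} and \eqref{tree}. Loops that close after the shockwave belong to the short-distance expansion of the $\Phi_n$ in twist-3 distribution amplitudes. We have not computed that expansion at the NLO, nor studied the convergence of the resulting convolutions. These steps remain before a finite NLO amplitude can be written.

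The same two wave functions enter diffractive three-jet production at the NLO and the structure functions at the NNLO. The latter also need the two-loop $\psi_2$. Our one-loop formulas hold for distinct positions and $x_i\gg\alpha$, so integrations that reach coincident positions or $x_i\sim\alpha$ will need a separate treatment of those limits.

\end{document}
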